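\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\dg}{\partial_\infty\Gamma}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
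\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Limits of $k$--positive representations]{Limits of $k$--positive surface group representations lose at most one root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every limit of $k$--positive representations of a closed surface group into $\PGL(E)$ is $(k-1)$--positive. Beyrer and Pozzetti had shown this for irreducible limits, and $(k-3)$--positivity in general. We also determine when the last root can be lost: if $\dim E\le 2k$ all $k$--positive representations are Hitchin, and if $\dim E>2k$ there are Zariski dense limits that are not $k$--Anosov. The main ingredient is that a limit of positively ratioed representations is Anosov if and only if the critical exponents of the corresponding root stay bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

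Let $\G$ be the fundamental group of a closed oriented surface of genus at least two, and $E$ a real vector space of dimension $d$. Hitchin representations $\G\to\PGL(E)$ fill connected components of the representation variety \cite{Hit}, are Anosov with respect to every root \cite{Lab}, and are characterized by the positivity of their boundary map \cite{FG,Gui}. In particular they cannot degenerate. Beyrer and Pozzetti \cite{BP2} introduced a larger open class, the $k$--positive representations, in which positivity is only required of the first $k$ boundary maps. These representations can degenerate. The purpose of this paper is to determine how much of their structure survives in a limit.

If $\rho$ is $\{1,\ldots,k\}$--Anosov, we write $x^j\in\Gr_j(E)$ for the value at $x\in\dg$ of its $j$-th boundary map, for $j\le k$ and $j\ge d-k$. Every $z\in\dg$ gives two curves of full flags defined on $\dg\setminus\{z\}$, the \emph{projection} and the \emph{truncation}:
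\begin{align*}
\pi_{[z]}(x)&=([x^1],\ldots,[x^{k-1}])\in\calF(E/z^{d-k}),\\
\pi_{z}(x)&=(x^{d-k+1}\cap z^k,\ldots,x^{d-1}\cap z^k)\in\calF(z^k).
\end{align*}

\begin{defn}[\cite{BP2}]
A representation is \emph{$k$--positive} if it is $\{1,\ldots,k\}$--Anosov and the curves $\pi_{[z]}$ and $\pi_z$ are positive for all $z\in\dg$. For $k=1$ this just means $1$--Anosov.
\end{defn}

The main theorem of \cite{BP2} states that a limit of $k$--positive representations is always $(k-3)$--positive, that it is $(k-1)$--positive if it is irreducible or $(k-1)$--Anosov, and that it is $k$--positive if it is $k$--Anosov. For $k\le 3$ this says nothing about a general limit. Whether the roots $k-2$ and $k-1$ can be lost was left open \cite[\S8.3]{BP2}. We prove the optimal statement for all $k$ and $d$.

\begin{thmA}\label{thm.A}
Let $2\le k\le d$.
\begin{enumerate}
\item Every limit in $\Hom(\G,\PGL(E))$ of $k$--positive representations is $(k-1)$--positive.
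\item If $d\le 2k$, the $k$--positive representations are exactly the Hitchin representations. In particular their limits are $k$--positive.
\item If $d>2k$, there is a Zariski dense limit of $k$--positive representations that is not $k$--Anosov.
\end{enumerate}
\end{thmA}

Reducible limits that lose the $k$-th root were already constructed in \cite[\S8.3]{BP2}. See \cite{BF} for the geometry of some reducible representations on the boundary of the Anosov locus.

\medskip
The quantity that controls degenerations is the critical exponent of the $k$-th root,
$$\delta_k(\rho)=\inf\Big\{s>0\ \Big|\ \sum_{\g\in\G}\Big(\frac{\sigma_{k+1}}{\sigma_k}(\rho(\g))\Big)^s<\infty\Big\},$$
where the $\sigma_i$ are the singular values. Our second result concerns the positively ratioed representations of Martone and Zhang \cite{MZ}.

\begin{thmA}\label{thm.B}
Let $\{\rho_n:\G\to\PGL(E)\}$ be $k$--positively ratioed and converge to $\rho_0$.
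\begin{enumerate}
\item The limit $\rho_0$ is $k$--Anosov if and only if the sequence $\delta_k(\rho_n)$ is bounded, and it is then $k$--positively ratioed. The sequence is bounded whenever all $\wedge^k\rho_n$ are irreducible, for instance when all $\rho_n$ are Zariski dense.
\item If $\rho_0$ is reductive, it admits equivariant, continuous, transverse maps $\xi^k:\dg\to\Gr_k(E)$ and $\xi^{d-k}:\dg\to\Gr_{d-k}(E)$ that are positively ratioed, and are dynamics preserving for every element with $k$--proximal image.
\end{enumerate}
\end{thmA}

Part (2) was proved in \cite{BP2} under the additional assumption that $\rho_0$ is $k$--proximal. The Anosov property of the limit was obtained there under assumptions on $\rho_0$, such as Zariski density. Part (1) assumes nothing about $\rho_0$.

Potrie and Sambarino \cite{PS} proved that $\delta_k=1$ for Hitchin representations. Pozzetti, Sambarino and Wienhard \cite{PSW1} extended this to representations satisfying Labourie's transversality property $H_k$ (Definition \ref{d.Hk}). We prove the converse, and deduce a numerical description of $k$--positivity.

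\begin{thmA}\label{thm.C}
\leavevmode
\begin{enumerate}
\item A $\{k-1,k,k+1\}$--Anosov representation $\rho$ satisfies property $H_k$ if and only if $\delta_k(\rho)=1$. In particular properties $H_k$ and $H_{d-k}$ are equivalent.
\item A $\{1,\ldots,k\}$--Anosov representation $\rho$ is $k$--positive if and only if it satisfies $H_1,\ldots,H_{k-1}$, if and only if $\delta_1(\rho)=\cdots=\delta_{k-1}(\rho)=1$.
\end{enumerate}
\end{thmA}

Part (1) is related to the results of \cite{ZZ}, \cite[\S7]{PSW2} and \cite{Yao}, where weak regularity of a limit curve is promoted to differentiability in various settings. Part (2) and Theorem \ref{thm.A}(2) should be compared with the criteria for being Hitchin in \cite{Lab,Gui}, and with Davalo's theorem \cite{Dav} that maximal Borel Anosov representations in $\mathsf{Sp}(4,\R)$ are Hitchin.

Theorems \ref{thm.B} and \ref{thm.C} together give a version of Theorem \ref{thm.A}(1) for a single root.

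\begin{corA}\label{cor.D}
Every limit of representations satisfying property $H_k$ is $k$--Anosov and $k$--positively ratioed.
\end{corA}

For $k=1$ this says that limits of $(1,1,2)$--hyperconvex representations are projective Anosov. It answers both questions of \cite[\S8.3]{BP2} in the negative. We also answer the question of \cite[\S8.2]{BP2}: being positively ratioed is not an open condition among Zariski dense representations (Corollary \ref{cor.notopen}).

\subsection*{Ideas in the proofs}
In \cite{BP2}, as in the work on closedness of $\Theta$--positive representations \cite{BGLPW}, one obtains proximal elements in the limit from a collar lemma and then constructs boundary maps. The collar lemma of \cite{BP1} is not available at the root $k-1$. We use neither collar lemmas nor limits of boundary maps to prove the Anosov property. Instead we estimate the ratio
$$\frac{\sigma_2}{\sigma_1}(\rho_0(\g))=\frac{\|\wedge^2\rho_0(\g)\|}{\|\rho_0(\g)\|^2}$$
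directly, in two independent steps.

First, a bound on $\delta_1$ implies an inequality between traces and norms of finitely many elements (Lemma \ref{lem.trace}). This inequality is a closed condition, and it forces the ratio to tend to zero. The step is in the spirit of the continuity of the matrix pressure \cite{FS,Mor}; for other continuity properties of critical exponents see \cite{DO,Sk}. Second, positivity of the cross ratio gives a geodesic current in the limit, which makes the denominator multiplicative along geodesics up to a constant. The ratio is then submultiplicative up to a constant, and a submultiplicative quantity that tends to zero does so exponentially fast.

For Theorem \ref{thm.C}(1) we show that if $H_k$ fails, a projection of the limit curve either backtracks at every scale or is constant. Both alternatives force $\delta_k>1$. For Theorem \ref{thm.C}(2) and Theorem \ref{thm.A}(2) we express the boundary maps through iterated integrals of monotone functions.

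\subsection*{Structure of the paper}
Section \ref{s.prelim} lists the known results that we use. Section \ref{s.gaps} contains the trace inequality, and Section \ref{s.ratioed} the proof of Theorem \ref{thm.B}. Theorem \ref{thm.C}(1) and Corollary \ref{cor.D} are proved in Section \ref{s.Hk}, and Theorems \ref{thm.C}(2) and \ref{thm.A}(2) in Section \ref{s.kpos}. We prove Theorem \ref{thm.A}(1) in Section \ref{s.degen} and Theorem \ref{thm.A}(3) in Section \ref{s.ex}.

\section{Preliminaries}\label{s.prelim}

\subsection{Notation}
We realize $\G$ as a cocompact lattice in $\PSL(2,\R)$ acting on the upper half plane $\HH^2$, so that $\dg=\R\cup\{\infty\}$, and set $o=\sqrt{-1}$. We fix a finite symmetric generating set $S$, with word length $|\cdot|$. The attracting and repelling fixed points of $\g\ne1$ are $\g_+$ and $\g_-$. The letters $C,c$ denote positive constants that may change from line to line.

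We fix a scalar product on $E$ and represent elements of $\PGL(E)$ by matrices $g$ with $|\det g|=1$; these are unique up to sign. We write $\lambda_i(g)$ for the eigenvalues, ordered by non-increasing modulus, and
$$\kappa_k(g)=\sigma_{k+1}(g)/\sigma_k(g).$$
The element $g$ is \emph{$k$--proximal} if $|\lambda_k(g)|>|\lambda_{k+1}(g)|$. If $\kappa_k(g)<1$, we denote by $U_k(g)$ the span of the $k$ longest axes of the image under $g$ of the unit ball. Since $\kappa_k(g^{-1})=\kappa_{d-k}(g)$, a representation $\rho$ and its dual $\rho^\flat$ satisfy
\begin{equation}\label{e.dual}
\delta_k(\rho)=\delta_{d-k}(\rho)=\delta_k(\rho^\flat).
\end{equation}
The exponent $\delta_k$ is invariant under conjugation.

\subsection{Anosov representations}
Following \cite{KLP,BPS}, we call $\rho:\G\to\PGL(E)$ \emph{$k$--Anosov} if there are $C,c>0$ with
\begin{equation}\label{e.Anosov}
\kappa_k(\rho(\g))\le Ce^{-c|\g|}\qquad\text{for all }\g\in\G.
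\end{equation}
This is equivalent to the definitions in \cite{Lab,GW,BP2}, and to being $(d-k)$--Anosov. By convention all representations are $0$-- and $d$--Anosov, with $x^0=\{0\}$ and $x^d=E$. The following facts are standard; see \cite{GW,GGKW,BPS} and, for (4), \cite[Lemma 4.17]{BP1}.

\begin{prop}\label{p.Anosov}
Let $\rho$ be $k$--Anosov.
\begin{enumerate}
\item There are continuous equivariant boundary maps $\xi^k(x)=x^k$ and $\xi^{d-k}(x)=x^{d-k}$ with $x^k\oplus y^{d-k}=E$ for $x\ne y$. Boundary maps of different indices are nested. For $\g\neq1$ the element $\rho(\g)$ is $k$--proximal, with attracting space $\g_+^k$ and repelling space $\g_-^{d-k}$.
\item If $\g_io\to x\in\dg$, then $U_k(\rho(\g_i))\to x^k$.
\item Inequality \eqref{e.Anosov} holds with uniform constants on a neighbourhood of $\rho$. The boundary maps depend continuously on the representation, for the uniform topology.
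\item Suppose that $k=1$ and $\rho$ preserves a splitting $E=E_1\oplus E_2$. Up to exchanging the factors, $x^1\subset E_1$ and $E_2\subset x^{d-1}$ for all $x$. The restriction to $E_1$ is $1$--Anosov, with boundary maps $x^1$ and $x^{d-1}\cap E_1$.
\end{enumerate}
\end{prop}

\subsection{Cross ratios}
A pair of transverse maps $\xi^k,\xi^{d-k}$ is \emph{positively ratioed} if
\begin{equation}\label{e.posrat}
\cro_k(x,y,z,w):=\frac{x^k\wedge z^{d-k}}{x^k\wedge y^{d-k}}\cdot\frac{w^k\wedge y^{d-k}}{w^k\wedge z^{d-k}}\ge1
\end{equation}
for all cyclically ordered $(x,y,z,w)$, where subspaces are represented by Pl\"ucker vectors. A representation is \emph{$k$--positively ratioed} if it is $k$--Anosov and its boundary maps are positively ratioed. By Proposition \ref{p.Anosov}(3) this condition is closed among $k$--Anosov representations.

A \emph{geodesic current} is a $\G$--invariant Radon measure $\mu$ on the space of geodesics of $\HH^2$. For $\g\ne1$ and $p$ on the axis of $\g$, the intersection number $i(\mu,\g)$ is the measure of the set of geodesics crossing $[p,\g p)$ transversely. It is continuous in $\mu$, and the currents whose intersection with a given filling curve is at most a given constant form a compact set \cite{Bon}.

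\begin{thm}\label{t.ratioed}
Let $\rho$ be $1$--positively ratioed.
\begin{enumerate}
\item {\rm\cite[Theorem 1.1]{MZ}} There is a geodesic current $\mu$ such that $i(\mu,\g)=\log|\frac{\lambda_1}{\lambda_d}(\rho(\g))|$ for all $\g\neq1$.
\item If $\rho$ is irreducible, then $\xi^1(\dg)$ is a Lipschitz submanifold {\rm\cite[\S8.2]{BP2}}, and consequently $\delta_1(\rho)=1$ {\rm\cite[Theorem A]{PSW2}}.
\end{enumerate}
\end{thm}

\subsection{Property $H_k$}
\begin{defn}[\cite{Lab}]\label{d.Hk}
A representation satisfies \emph{property $H_k$} if it is $\{k-1,k,k+1\}$--Anosov and the sum $x^k+(y^k\cap z^{d-k+1})+z^{d-k-1}$ is direct for all pairwise distinct $x,y,z\in\dg$.
\end{defn}

\begin{thm}\label{t.Hk}
Let $\rho$ satisfy property $H_k$.
\begin{enumerate}
\item {\rm\cite{PSW1}} The set $\xi^k(\dg)$ is a $C^1$ submanifold, and its tangent vectors at $x^k$, seen in $\Hom(x^k,E/x^k)$, have image in $x^{k+1}/x^k$. Moreover $\delta_k(\rho)=1$.
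\item {\rm\cite{BP1}} If $\rho$ also satisfies $H_{d-k}$, it is $k$--positively ratioed.
\end{enumerate}
\end{thm}

\subsection{Positivity}
Let $X$ be a vector space with basis $e_1,\ldots,e_k$. Let $F_0$ be the flag with $F_0^j=\langle e_1,\ldots,e_j\rangle$, and $F_\infty$ the opposite flag. A lower unitriangular matrix is \emph{totally positive} if every minor that does not vanish on all lower unitriangular matrices is positive. A tuple in $\calF(X)$ is \emph{positive} if it is in the $\PGL(X)$--orbit of
$$(F_0,\ P_1F_0,\ P_1P_2F_0,\ \ldots,\ P_1\cdots P_mF_0,\ F_\infty)$$
for some totally positive matrices $P_i$. The flags of a positive tuple are pairwise transverse, and positivity is inherited by subtuples and cyclic permutations \cite{FG}. A curve is \emph{positive} if it sends positively oriented tuples to positive tuples. A representation is Hitchin if and only if it has a continuous, equivariant, positive map $\dg\to\calF(E)$ \cite{Lab,FG,Gui}. Hitchin representations satisfy $H_j$ for all $j$ \cite{Lab}.

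\begin{prop}[{\cite[\S6]{BP2}}]\label{p.kpos}
\leavevmode
\begin{enumerate}
\item A $k$--positive representation satisfies $H_1,\ldots,H_{k-1}$.
\item The truncations of $\rho$ are positive if and only if the projections of $\rho^\flat$ are.
\item Being $k$--positive is an open condition.
\end{enumerate}
\end{prop}

\subsection{Semi-simplification and exterior powers}\label{s.ext}
A representation is \emph{reductive} if the Zariski closure of its image is reductive, or equivalently if it is completely reducible. Its compositions with algebraic representations of $\PGL(E)$ are then completely reducible as well. The \emph{semi-simplification} $\rho^{ss}$ is the block diagonal part of $\rho$ with respect to a Jordan--H\"older flag. It is a limit of conjugates of $\rho$, and it is $k$--Anosov if and only if $\rho$ is \cite{GGKW}. If $\rho_n\to\rho_0$, suitable conjugates of the $\rho_n$ converge to $\rho_0^{ss}$.

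Since $\kappa_1(\wedge^kg)=\kappa_k(g)$, we have $\delta_1(\wedge^k\rho)=\delta_k(\rho)$. A representation $\rho$ is $k$--Anosov, or $k$--positively ratioed, if and only if $\wedge^k\rho$ is $1$--Anosov, respectively $1$--positively ratioed. The boundary maps of $\wedge^k\rho$ are then the Pl\"ucker images of those of $\rho$. If $\rho$ is $\{k-1,k,k+1\}$--Anosov, then $\wedge^k\rho$ is $\{1,2\}$--Anosov, and it satisfies $H_1$ if and only if $\rho$ satisfies $H_k$. See \cite[\S2.8]{BP2}.

\section{Singular value gaps of limit representations}\label{s.gaps}

In this section we show that bounded critical exponents force the singular value gap of a reductive limit to diverge. No positivity is needed. Note that $\wedge^2\rho$ is a linear representation, because the sign ambiguity disappears. We set $q=\dim\wedge^2E$.

\subsection{A trace inequality}

\begin{lem}\label{lem.trace}
Let $\rho:\G\to\PGL(E)$ be a representation and $s>\max\{1,\delta_1(\rho)\}$. If $a_1,\ldots,a_N\in\G$ freely generate a free semigroup, then
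$$\sum_{i=1}^N\left(\frac{|\tr\wedge^2\rho(a_i)|}{\|\rho(a_i)\|^2}\right)^s\le q^s.$$
\end{lem}

\begin{proof}
Set $A_i=\wedge^2\rho(a_i)/\|\rho(a_i)\|^2$. For a word $w=a_{i_1}\cdots a_{i_L}$, submultiplicativity of the norm gives
$$\|A_{i_1}\cdots A_{i_L}\|\le\frac{\|\wedge^2\rho(w)\|}{\|\rho(w)\|^2}=\kappa_1(\rho(w)).$$
Let $s'$ be the exponent conjugate to $s$. Choose real numbers $c_i$ with $\sum|c_i|^{s'}=1$, and let $T=\sum c_iA_i$. Distinct words are distinct elements of $\G$. Expanding $T^L$ and applying H\"older's inequality, we therefore get
$$\|T^L\|\le\Big(\sum_{\g\in\G}\kappa_1(\rho(\g))^s\Big)^{1/s}<\infty$$
for every $L$. So $T$ has spectral radius at most one, and $|\sum c_i\tr A_i|=|\tr T|\le q$. The lemma follows by taking the supremum over $(c_i)$.
\end{proof}

The next lemma provides elements to which the inequality can be applied. It is an elementary substitute for the theorem of Abels, Margulis and Soifer \cite{AMS}.

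\begin{lem}\label{lem.detect}
Let $\tau:\G\to\GL(V)$ be completely reducible, and $(\g_i)$ a sequence of distinct elements of $\G$. After passing to a subsequence, there are $f\in\G$ and $c>0$ such that the elements $a_i=\g_if$ have the following properties:
\begin{enumerate}
\item $|\tr\tau(a_i)|\ge c\|\tau(a_i)\|$;
\item they freely generate a free semigroup;
\item their axes meet a fixed compact subset of $\HH^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\g_io\to x$, $\g_i^{-1}o\to y$, $\g_i^{-1}x\to y'$ and $\tau(\g_i)/\|\tau(\g_i)\|\to B$. Then $\g_i$ converges to $x$ uniformly on compact subsets of $\dg\setminus\{y\}$.

The span $\mathcal A$ of $\tau(\G)$ is a semisimple algebra and contains $B\ne0$. The kernel of the bilinear form $\tr(XY)$ on $\mathcal A$ is an ideal consisting of nilpotent elements, so it is zero. Hence $\tr(B\tau(f_0))\ne0$ for some $f_0\in\G$.

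Choose $h\in\G$ that does not fix $x$. The points $f_0h^mx$, $m\ge0$, are pairwise distinct. By the Cayley--Hamilton theorem, the identity is a linear combination of the powers $\tau(h)^m$, $m\ge m_0$, for any given $m_0$. Thus $\tr(B\tau(f_0h^m))\neq0$ for infinitely many $m\geq 0$, and we can choose $f=f_0h^m$ with
$$\tr(B\tau(f))\ne0,\qquad fx\notin\{y,y'\}.$$
The first condition gives (1) for large $i$. Since $a_io\to x$ and $a_i^{-1}o\to f^{-1}y\ne x$, the axes of the $a_i$ converge to a geodesic. This gives (3).

Let $I$ be a closed interval with $x$ in its interior, such that $fI$ contains neither $y$ nor $y'$. The intervals $a_iI$ shrink to $x$, and for large $i$ they do not contain $x$. Along a subsequence they are pairwise disjoint and contained in $I$. The ping-pong lemma gives (2).
\end{proof}

\subsection{Divergence of the limit}

\begin{prop}\label{p.divergent}
Let $\{\rho_n\}$ converge to a reductive representation $\rho_0$, and assume that $\delta_1(\rho_n)$ is bounded. Then $\kappa_1(\rho_0(\g))\to0$ as $|\g|\to\infty$.
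\end{prop}

\begin{proof}
Suppose that $\kappa_1(\rho_0(\g_i))$ is bounded away from zero along a sequence of distinct elements. Let $a_i=\g_if$ be given by Lemma \ref{lem.detect} for $\tau=\wedge^2\rho_0$. Multiplication by $f$ changes $\kappa_1$ by a bounded factor, so there is $\varepsilon>0$ with
$$\frac{|\tr\wedge^2\rho_0(a_i)|}{\|\rho_0(a_i)\|^2}\ge c\,\kappa_1(\rho_0(a_i))\ge\varepsilon\qquad\text{for all }i.$$
Fix $s>\max\{1,\sup_n\delta_1(\rho_n)\}$. Apply Lemma \ref{lem.trace} to $\rho_n$ and $a_1,\ldots,a_N$, and let $n\to\infty$. We obtain $N\varepsilon^s\le q^s$ for every $N$, which is absurd.
\end{proof}

\section{Limits of positively ratioed representations}\label{s.ratioed}

\subsection{Norms along geodesics}

\begin{prop}\label{p.mult}
Let $\{\rho_n\}$ be $1$--positively ratioed and converge to a reductive representation $\rho_0$. There is $c>0$ such that
$$\|\rho_0(\g\eta)\|\ge c\,\|\rho_0(\g)\|\,\|\rho_0(\eta)\|\qquad\text{whenever }|\g\eta|=|\g|+|\eta|.$$
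\end{prop}

\begin{proof}
Let $\mu_n$ be the current of $\rho_n$ given by Theorem \ref{t.ratioed}(1). For each $\g$ the sequence $i(\mu_n,\g)$ converges. Hence a subsequence of $(\mu_n)$ converges to a current $\mu$, and
$$i(\mu,\g)=\ell(\g):=\log\Big|\frac{\lambda_1}{\lambda_d}(\rho_0(\g))\Big|.$$
For $p,p'\in\HH^2$ let $d_\mu(p,p')$ be the measure of the set of geodesics that strictly separate $p$ from $p'$. Since $\G$ is cocompact, the measure of the set of geodesics meeting a closed ball of radius $R$ is bounded in terms of $R$ only. This has three consequences:
\begin{enumerate}
\item[(a)] moving $p$ and $p'$ by a bounded distance changes $d_\mu(p,p')$ by $O(1)$;
\item[(b)] $d_\mu(p,p'')=d_\mu(p,p')+d_\mu(p',p'')+O(1)$ if $p'\in[p,p'']$;
\item[(c)] $\ell(\g)=d_\mu(p,\g p)+O(1)$ if $p$ is on the axis of $\g$.
\end{enumerate}

Set $L(\g)=\log\|\rho_0(\g)\|+\log\|\rho_0(\g)^{-1}\|$. We claim that $L(\g)-d_\mu(o,\g o)$ is bounded. Otherwise its absolute value tends to infinity along a sequence $(\g_i)$. Apply Lemma \ref{lem.detect} to this sequence and to the action $\tau$ of $\rho_0$ by conjugation on $\End(E)$, with the Hilbert--Schmidt norm. The operator $\tau(\g)$ has norm $e^{L(\g)}$ and spectral radius $e^{\ell(\g)}$. So Lemma \ref{lem.detect}(1) gives $L(a_i)=\ell(a_i)+O(1)$. Lemma \ref{lem.detect}(3), together with (a) and (c), gives $\ell(a_i)=d_\mu(o,a_io)+O(1)$. Replacing $a_i=\g_if$ by $\g_i$ changes both $L(a_i)$ and $d_\mu(o,a_io)$ by $O(1)$. This is a contradiction, and the claim follows.

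If $|\g\eta|=|\g|+|\eta|$, the Morse lemma shows that $\g o$ is at bounded distance from the segment $[o,\g\eta o]$. By (a), (b) and the claim,
$$L(\g\eta)=L(\g)+L(\eta)+O(1).$$
We conclude by subtracting the inequality
\[\log\|\rho_0(\g\eta)^{-1}\|\le\log\|\rho_0(\g)^{-1}\|+\log\|\rho_0(\eta)^{-1}\|.\qedhere\]
\end{proof}

\subsection{Anosov limits, the proof of Theorem \ref{thm.B}(1)}

\begin{proof}[Proof of Theorem \ref{thm.B}(1)]
Taking exterior powers we may assume that $k=1$. If $\rho_0$ is $1$--Anosov, then \eqref{e.Anosov} holds with constants independent of $n$, so $\delta_1(\rho_n)$ is bounded. In this case $\rho_0$ is $1$--positively ratioed by continuity of the boundary maps. If all $\rho_n$ are irreducible, then $\delta_1(\rho_n)=1$ by Theorem \ref{t.ratioed}(2).

It remains to show that $\rho_0$ is $1$--Anosov if $\delta_1(\rho_n)$ is bounded. By Section \ref{s.ext} we may assume that $\rho_0$ is reductive. Write
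$$\kappa(\g)=\kappa_1(\rho_0(\g))=\|\wedge^2\rho_0(\g)\|/\|\rho_0(\g)\|^2.$$
The numerator is submultiplicative. Hence Proposition \ref{p.mult} gives a constant $C$ such that
$$\kappa(\g\eta)\le C\kappa(\g)\kappa(\eta)\qquad\text{whenever }|\g\eta|=|\g|+|\eta|.$$
By Proposition \ref{p.divergent} there is $R\ge1$ such that $C\kappa(\g)\le1/2$ if $|\g|=R$. Cutting a geodesic word into pieces of length $R$, we get $\kappa(\g)\le2^{-\lfloor|\g|/R\rfloor}$ for all $\g\in\G$.
\end{proof}

\subsection{Boundary maps, the proof of Theorem \ref{thm.B}(2)}
We will apply part (1) to one irreducible factor of $\wedge^k\rho_n$. To keep this factor away from its complement, we first conjugate the sequence.

\begin{lem}\label{lem.selfadjoint}
Let $\{\rho_n\}$ converge to a reductive representation $\rho_0$. After passing to a subsequence, there are conjugates $\rho_n'$ of $\rho_n^{ss}$ that converge to a conjugate of $\rho_0$, and such that the Zariski closure of each $\rho_n'(\G)$ is stable under transposition.
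\end{lem}

\begin{proof}
Let $\mathbb X$ be the symmetric space of $\PGL(E)$, and $p_0\in\mathbb X$ the class of our scalar product. For a representation $\rho$ set $\Delta_\rho(p)=\sum_{s\in S}d_{\mathbb X}(p,\rho(s)p)^2$. This function attains its minimum if and only if $\rho$ is reductive \cite{Par}.

We take $\rho_n^{ss}$ to be the block diagonal part of $\rho_n$ in an orthonormal basis. Then $\Delta_{\rho_n^{ss}}(p_0)$ is bounded. By Mostow's theorem \cite{Mos}, the Zariski closure $G_n$ of $\rho_n^{ss}(\G)$ has a closed totally geodesic orbit $Y_n\subset\mathbb X$, such that $G_n$ is stable under transposition with respect to every point of $Y_n$. The nearest point projection to $Y_n$ is equivariant and $1$--Lipschitz. So $\Delta_{\rho_n^{ss}}$ attains its minimum at a point of $Y_n$. We obtain $\rho_n'$ by conjugating this point to $p_0$.

The numbers $\Delta_{\rho'_n}(p_0)$ are bounded, so a subsequence of $(\rho_n')$ converges to some $\rho'$. The function $\Delta_{\rho'}$ is minimal at $p_0$, so $\rho'$ is reductive. Finally, lift the $\rho_n$ to a convergent sequence of linear representations of the free group on $S$, with determinant $\pm1$. The corresponding lifts of $\rho_n'$ have the same characters. In the limit, $\rho_0$ and $\rho'$ have completely reducible lifts with the same character, and so they are conjugate.
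\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}(2)]
The representations $\rho'_n$ of Lemma \ref{lem.selfadjoint} are $k$--Anosov and are limits of conjugates of $\rho_n$. So they are $k$--positively ratioed, and we may assume that $\rho_n=\rho_n'$. Let $\xi^k_n,\xi_n^{d-k}$ be the boundary maps. We regard them as maps to $\P(W)$ and $\P(W^*)$, where $W=\wedge^kE$.

Let $V_n\subset W$ be the span of $\xi_n^k(\dg)$. It is invariant under $\wedge^k\rho_n$, and by Lemma \ref{lem.selfadjoint} so is $V_n^\perp$. By Proposition \ref{p.Anosov}(4), the forms $\xi_n^{d-k}(x)$ vanish on $V_n^\perp$, and the restriction $\eta_n$ of $\wedge^k\rho_n$ to $V_n$ is $1$--positively ratioed. It is completely reducible and spanned by its limit set. Applying Proposition \ref{p.Anosov}(4) again, we see that it is irreducible.

Pass to a subsequence so that $V_n\to V$, and identify $V_n$ with $V$ by orthogonal maps of $W$ that tend to the identity. Then $\eta_n$ converges to the restriction $\eta_0$ of $\wedge^k\rho_0$ to $V$. By part (1), $\eta_0$ is $1$--Anosov. Hence the boundary maps of $\eta_n$ converge uniformly to those of $\eta_0$.

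It follows that $\xi_n^k$ converges uniformly. So does $\xi_n^{d-k}$, because these forms vanish on $V_n^\perp$. The limits $\xi^k$ and $\xi^{d-k}$ are continuous and $\rho_0$--equivariant, and they take values in the Grassmannians, which are closed. They are transverse because the boundary maps of $\eta_0$ are, and \eqref{e.posrat} passes to the limit. If $\rho_0(\g)$ is $k$--proximal, its attracting and repelling spaces are the limits of those of $\rho_n(\g)$. They are therefore $\xi^k(\g_+)$ and $\xi^{d-k}(\g_-)$.
\end{proof}

\section{Representations satisfying $H_k$}\label{s.Hk}

In this section we prove Theorem \ref{thm.C}(1). Exterior powers reduce it to the case $k=1$. If $d=2$, property $H_1$ holds for every Anosov representation. So we fix a $\{1,2\}$--Anosov representation $\rho$ with $d\ge3$.

\subsection{Projections of the limit curve}
For $z\in\dg$ choose a unit linear form $\omega_z$ with kernel $z^{d-1}$. For $x\ne z$ let $v_z(x)\in x^1$ be the vector with $\omega_z(v_z(x))=1$, and let $p_z(x)$ be its class in $E/z^{d-2}$. The map $p_z$ takes values in an affine line, and property $H_1$ holds if and only if every $p_z$ is injective. The function
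$$D_z(x,y)=\|p_z(x)-p_z(y)\|$$
does not depend on the sign of $\omega_z$, and it is continuous in $(x,y,z)$.

For $\g\in\G$ and $g=\rho(\g)$ we have
\begin{equation}\label{e.equiv}
v_{\g z}(\g x)=\pm\frac{g\,v_z(x)}{\|\omega_{\g z}\circ g\|},
\end{equation}
with a sign independent of $x$. Since $z^{d-1}/z^{d-2}$ is a line, there is a number $J(\g,z)>0$ such that
\begin{equation}\label{e.scale}
D_{\g z}(\g x,\g y)=J(\g,z)D_z(x,y)\qquad\text{for all }x,y\neq z.
\end{equation}
Below, ``monotone'' means weakly monotone, and intervals have non-empty interior.

\begin{lem}\label{lem.zoom}
If some $p_z$ is monotone (resp.\ constant) on some interval, then every $p_z$ is monotone (resp.\ constant) on all of $\dg\setminus\{z\}$.
\end{lem}

\begin{proof}
Monotonicity means that $D_z(x,w)=D_z(x,y)+D_z(y,w)$ whenever $y$ lies between $x$ and $w$. Constancy means that $D_z=0$. Both conditions pass to limits, and by \eqref{e.scale} they are preserved by $\G$. So the set $Z$ of points $z$ for which the condition holds on all of $\dg\setminus\{z\}$ is closed and invariant.

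Suppose that the condition holds for $p_z$ on an open interval $I\not\ni z$. Choose $\g\neq 1$ with $\g_-\in I$. Then the condition holds for $p_{\g^nz}$ on $\g^nI$. We have $\g^nz\to\g_+$, and $\g^nI$ eventually contains any given compact subset of $\dg\setminus\{\g_+\}$. Hence $\g_+\in Z$, and $Z=\dg$ because the action is minimal.
\end{proof}

Let $\calD_M$ be the set of the $2^M$ dyadic subintervals of $[0,1]\subset\dg$ of length $2^{-M}$. For $I=[a,b]\in\calD_M$ let $m_I\in\PSL(2,\R)$ be the map $t\mapsto a+(b-a)t$. We fix a compact set $K$ with $\G K=\PSL(2,\R)$, and put
$$\Lambda_M=\sum_{[a,b]\in\calD_M}\|v_\infty(a)-v_\infty(b)\|.$$

\begin{lem}\label{lem.length}
If $\delta_1(\rho)\le1$, then $\limsup\frac1M\log\Lambda_M\le0$, and some $p_z$ is not constant.
\end{lem}

\begin{proof}
For $I=[a,b]\in\calD_M$ write $m_I=\g_Ih_I$ with $\g_I\in\G$ and $h_I\in K$. The point $\g_Io$ is at bounded distance from $m_Io=a+2^{-M}\sqrt{-1}$. Therefore the fibres of the map $I\mapsto\g_I$ have uniformly bounded cardinality, $|\g_I|\ge cM-C$, and as $M\to\infty$ the points $\g_Io$ accumulate only on $[0,1]$.

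Let $g=\rho(\g_I)$ and $z=h_I\infty=\g_I^{-1}\infty$. By Proposition \ref{p.Anosov}(2) and transversality, for large $M$ and $j=1,2$ the angle between $U_j(g)$ and $\xi^{d-j}(\infty)=gz^{d-j}$ is bounded below. For any vector $u$, the distance from $gu$ to $U_j(g)$ is at most $\sigma_{j+1}(g)\|u\|$. It follows that
\begin{equation}\label{e.sing}
\|\omega_\infty\circ g\|\ge c\,\sigma_1(g),\qquad\|gu\|\le C\sigma_{j+1}(g)\|u\|\quad\text{for }u\in z^{d-j}.
\end{equation}
The vector $u_I=v_z(h_I0)-v_z(h_I1)$ lies in $z^{d-1}$, and its norm is bounded because $K$ is compact. By \eqref{e.equiv} and \eqref{e.sing},
\begin{equation}\label{e.piece}
\|v_\infty(a)-v_\infty(b)\|=\frac{\|gu_I\|}{\|\omega_\infty\circ g\|}\le C\kappa_1(g).
\end{equation}
For every $s>1$, H\"older's inequality gives
$$\Sigma_M:=\sum_{I\in\calD_M}\kappa_1(\rho(\g_I))\le C\,2^{M(1-1/s)}\Big(\sum_{\g\in\G}\kappa_1(\rho(\g))^s\Big)^{1/s},$$
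and the last series converges. So $\Sigma_M$ grows subexponentially, and so does $\Lambda_M\le C\Sigma_M$.

If every $p_z$ were constant, $u_I$ would lie in $z^{d-2}$. Using \eqref{e.sing} with $j=2$, the bound \eqref{e.piece} would improve by the factor $\kappa_2(g)\le Ce^{-cM}$. Then $\Lambda_M\to0$. This is impossible, since $\Lambda_M\ge\|v_\infty(0)-v_\infty(1)\|>0$.
\end{proof}

\subsection{The critical exponent detects $H_k$}

\begin{prop}\label{p.H1}
If $\delta_1(\rho)\le1$, then $\rho$ satisfies property $H_1$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem.zoom} and \ref{lem.length}, no $p_z$ is constant on an interval. So it suffices to show that every $p_z$ is monotone. Suppose not. By Lemma \ref{lem.zoom}, no $p_z$ is then monotone on any interval. For $h\in\PSL(2,\R)$ set
$$\Var_M(h)=\sum_{[a,b]\in\calD_M}D_{h\infty}(ha,hb).$$
This is continuous in $h$ and non-decreasing in $M$, and it satisfies
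$$\Var_M(\g h)=J(\g,h\infty)\Var_M(h),\qquad\Var_{M+N}(h)=\sum_{I\in\calD_M}\Var_N(hm_I).$$

The continuous map $p_{h\infty}\circ h$ is not monotone on $[0,1]$, so $\Var_N(h)>\Var_0(h)$ for some $N$. The open sets $\{\Var_N>\Var_0\}$ thus form an increasing cover of $K$. By compactness there are $N$ and $\theta>1$ such that $\Var_N>0$ and $\Var_N\ge\theta\Var_0$ on $K$. By the first identity these inequalities hold on all of $\PSL(2,\R)$. By the second, $\Var_{M+N}\ge\theta\Var_M$ for all $M$. So $\Var_M(\mathrm{id})$ grows exponentially. Since $\Var_M(\mathrm{id})\le\Lambda_M$, this contradicts Lemma \ref{lem.length}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.C}(1)]
Property $H_k$ implies $\delta_k(\rho)=1$ by Theorem \ref{t.Hk}(1). The converse is Proposition \ref{p.H1} applied to $\wedge^k\rho$. The equivalence of $H_k$ and $H_{d-k}$ follows from \eqref{e.dual}.
\end{proof}

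\begin{proof}[Proof of Corollary \ref{cor.D}]
By Theorem \ref{thm.C}(1) and Theorem \ref{t.Hk}(2), representations satisfying $H_k$ are $k$--positively ratioed and have $\delta_k=1$. So Theorem \ref{thm.B}(1) applies.
\end{proof}

\section{$k$--positive representations}\label{s.kpos}

\subsection{An integral formula for the boundary maps}\label{s.coord}
Let $\rho$ be $\{1,\ldots,k\}$--Anosov. Fix $z\in\dg$ and identify $\dg\setminus\{z\}$ with $\R$, preserving the orientation. Choose a basis $e_1,\ldots,e_d$ of $E$ with $z^{d-j}=\langle e_{j+1},\ldots,e_d\rangle$ for $j\le k$. For $t\in\R$ and $j\le k$, let $u_j(t)$ be the projection of $e_j$ to $t^j$ along $z^{d-j}$. This vector spans $t^j\cap z^{d-j+1}$, and $u_1(t),\ldots,u_j(t)$ is a basis of $t^j$. For $j<k$ we define a continuous function $\phi_j$ by
$$u_j(t)\equiv e_j+\phi_j(t)e_{j+1}\pmod{z^{d-j-1}}.$$
The sum $s^j+(t^j\cap z^{d-j+1})+z^{d-j-1}$ is direct if and only if $\phi_j(s)\ne\phi_j(t)$. So property $H_j$ holds if and only if $\phi_j$ is strictly monotone for every choice of $z$.

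\begin{lem}\label{lem.integral}
If $j<k$ and $\rho$ satisfies $H_j$, then
$$u_j(t)-u_j(s)=\int_s^tu_{j+1}\,d\phi_j\qquad\text{for all }s<t.$$
\end{lem}

\begin{proof}
Riemann--Stieltjes integrals are invariant under increasing changes of parameter. By Theorem \ref{t.Hk}(1) we may thus assume that $t\mapsto t^j$ is $C^1$, with derivative mapping $t^j$ into $t^{j+1}/t^j$. The vector $u_j(t)$ depends smoothly on $t^j$, so it is $C^1$ and $u_j'(t)\in t^{j+1}$. Also $u'_j(t)\in z^{d-j}$, because $u_j(t)-e_j\in z^{d-j}$. Hence $u_j'(t)$ is a multiple of $u_{j+1}(t)$. Comparing the coefficients of $e_{j+1}$ gives $u_j'=\phi_j'u_{j+1}$.
\end{proof}

If $H_1,\ldots,H_m$ hold for some $m<k$, we change the signs of $e_2,\ldots,e_{m+1}$, in this order, so that $\phi_1,\ldots,\phi_m$ are strictly increasing.

\subsection{Positivity from properties $H_j$}
The next argument is the classical construction of totally positive matrices from the simple root generators.

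\begin{prop}\label{p.positive}
If $\rho$ satisfies $H_1,\ldots,H_{k-1}$, then $\pi_{[z]}$ is positive for every $z\in\dg$.
\end{prop}

\begin{proof}
The classes of $e_1,\ldots,e_k$ form a basis of $X=E/z^{d-k}$. Let $U(t)$ be the lower unitriangular matrix with columns $[u_1(t)],\ldots,[u_k(t)]$, so that $\pi_{[z]}(t)=U(t)F_0$. Let $N_j\in\End(X)$ send $e_j$ to $e_{j+1}$ and the other basis vectors to zero. By Lemma \ref{lem.integral}, $U$ is continuous, locally of bounded variation, and satisfies $dU=U\sum_{j<k}N_j\,d\phi_j$.

Let $N_j^{(r)}$ be the action of $N_j$ on $\wedge^rX$ as a derivation. It has non-negative entries in the standard basis. The product rule gives $d(\wedge^rU)=(\wedge^rU)\sum_jN_j^{(r)}d\phi_j$. Iterating this equation, we find that for $s<t$ the matrix $\wedge^r(U(s)^{-1}U(t))$ equals the finite sum
$$\sum_{m\ge0}\ \sum_{j_1,\ldots,j_m}\Big(\int_{s<t_1<\cdots<t_m<t}d\phi_{j_1}(t_1)\cdots d\phi_{j_m}(t_m)\Big)N_{j_1}^{(r)}\cdots N_{j_m}^{(r)}.$$
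All the integrals are positive, since the $\phi_j$ are continuous and strictly increasing. So an entry of this matrix is positive unless it vanishes for every monomial in the $N_j^{(r)}$. In the latter case the corresponding minor vanishes on all lower unitriangular matrices, because the $N_j$ generate the Lie algebra of this group.

Thus $U(s)^{-1}U(t)$ is totally positive. It follows that $(\pi_{[z]}(t_1),\ldots,\pi_{[z]}(t_m),F_\infty)$ is a positive tuple whenever $t_1<\cdots<t_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.C}(2)]
The last two conditions are equivalent by Theorem \ref{thm.C}(1), and they follow from $k$--positivity by Proposition \ref{p.kpos}(1). If they hold for $\rho$, they hold for $\rho^\flat$ by \eqref{e.dual}. Propositions \ref{p.positive} and \ref{p.kpos}(2) then show that $\rho$ is $k$--positive.
\end{proof}

\subsection{Dimension at most $2k$}

\begin{lem}\label{lem.middle}
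If $d=2k\ge4$, every $k$--positive representation satisfies $H_k$.
\end{lem}

\begin{proof}
The representation is Anosov for all indices. Fix $z$ and use the notation of Section \ref{s.coord} with $k+1$ in place of $k$. Then $\phi_1,\ldots,\phi_{k-1}$ are strictly increasing, and we have to show that the continuous function $\phi_k$ is strictly monotone.

For $s\in\R$ let $\alpha_s$ be the linear form with kernel $s^k\oplus z^{k-1}$ and $\alpha_s(e_{k+1})=1$. It exists because $s^k\oplus z^k=E$, and it depends continuously on $s$. Since $z^{k-1}=z^{d-k-1}$, we have
$$\alpha_s(u_j(s))=0\quad(j\le k),\qquad\alpha_s(u_k(r))=\phi_k(r)-\phi_k(s).$$
Applying Lemma \ref{lem.integral} for $j=1,\ldots,k-1$, we obtain for $s<t$
\begin{equation}\label{e.taylor}
\alpha_s(u_1(t))=\int_{s<t_{k-1}<\cdots<t_1<t}\big(\phi_k(t_{k-1})-\phi_k(s)\big)\,d\phi_{k-1}(t_{k-1})\cdots d\phi_1(t_1).
\end{equation}

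The curve $\pi_{[s]}$ is positive, so the flags $\pi_{[s]}(t)$ and $\pi_{[s]}(z)$ are transverse. In particular the sum $t^1+z^{k-1}+s^{d-k}$ is direct. As $d-k=k$, this says that \eqref{e.taylor} is non-zero. Its sign is therefore constant on the connected set $\{s<t\}$. Changing the sign of $e_{k+1}$ if necessary, we may assume that it is positive.

Suppose that $\phi_k(a)\ge\phi_k(b)$ for some $a<b$. Then $\phi_k$ attains its maximum on $[a,b]$ at a point $s<b$. For this $s$ and $t=b$ the integrand in \eqref{e.taylor} is non-positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}(2)]
Let $\rho$ be $k$--positive and $d\le2k$. By Theorem \ref{thm.C} it satisfies $H_j$ and $H_{d-j}$ for all $j<k$. This covers all indices $1,\ldots,d-1$, except the index $k$ when $d=2k$, which is covered by Lemma \ref{lem.middle}. Proposition \ref{p.positive}, with $d$ in place of $k$, shows that the boundary map $\dg\to\calF(E)$ is positive. So $\rho$ is Hitchin. Conversely, Hitchin representations satisfy all the properties $H_j$, so they are $k$--positive by Theorem \ref{thm.C}(2). They form a union of connected components, hence a closed set.
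\end{proof}

\section{Degenerations of $k$--positive representations}\label{s.degen}

We need to know that $H_k$ is closed among Anosov representations. Versions of this appear in \cite{PSW1} and \cite[\S5]{BP2}. Lemma \ref{lem.integral} gives a short proof.

\begin{lem}\label{lem.closed}
Let $\{\rho_n\}$ satisfy $H_k$ and converge to a $\{k-1,k,k+1\}$--Anosov representation $\rho_0$. Then $\rho_0$ satisfies $H_k$.
\end{lem}

\begin{proof}
We may assume that $k=1$. Fix $z\in\dg$. After conjugating by elements that tend to the identity, the spaces $z^{d-1}$ and $z^{d-2}$ do not depend on $n$. We can then use the same basis to define the objects $u_1^n,u_2^n,\phi_1^n$ of Section \ref{s.coord} for all $\rho_n$. They converge locally uniformly to the corresponding objects for $\rho_0$.

Let $s<t$. The vectors $u_2^n$ are uniformly bounded on $[s,t]$, and $\phi_1^n$ is monotone. So Lemma \ref{lem.integral} gives
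$$\|u_1^n(t)-u_1^n(s)\|\le C|\phi_1^n(t)-\phi_1^n(s)|$$
with $C$ independent of $n$. The same inequality holds for $\rho_0$, whose boundary map is injective. Hence $\phi_1^0(s)\ne\phi_1^0(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}(1)]
Let $\{\rho_n\}$ be $k$--positive and converge to $\rho_0$. Each $\rho_n$ satisfies $H_1,\ldots,H_{k-1}$. By Corollary \ref{cor.D}, $\rho_0$ is $\{1,\ldots,k-1\}$--Anosov. If $k=2$ we are done. Otherwise Lemma \ref{lem.closed} shows that $\rho_0$ satisfies $H_1,\ldots,H_{k-2}$, and Theorem \ref{thm.C}(2) shows that it is $(k-1)$--positive.
\end{proof}

If $\rho_0$ is also $k$--Anosov, Lemma \ref{lem.closed} gives $H_{k-1}$ as well. So we recover the remaining part of the main theorem of \cite{BP2}:

\begin{cor}\label{cor.kAnosov}
A $k$--Anosov limit of $k$--positive representations is $k$--positive.
\end{cor}

\section{Examples and open questions}\label{s.ex}

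\subsection{Zariski dense limits can lose the last root}
We perturb and bend a reducible family like the one in \cite[\S8.3]{BP2}.

\begin{prop}\label{p.path}
Let $d>2k\ge4$. There is a continuous path of Zariski dense representations $\G\to\PGL(E)$ whose first endpoint is $k$--positive and whose second endpoint is not $1$--positively ratioed.
\end{prop}

\begin{proof}
Let $a_1,b_1,a_2,b_2,\ldots$ be standard generators of $\G$, with $\prod[a_i,b_i]=1$. Let $\tau$ be the composition of a lift of $\G$ to $\SL(2,\R)$ with the irreducible representation of dimension $d-1$. For $\chi\in\Hom(\G,\R)$ put $\rho_\chi=\tau\oplus e^\chi$.

For a suitable scalar product, the logarithms of the singular values of $\tau(\g)$ are $\frac{d-2i}2d_{\HH^2}(o,\g o)$, $1\le i\le d-1$. Since $d>2k$, the first $k$ of these are positive for $\g\neq 1$. So $\tau\oplus1$ is $\{1,\ldots,k\}$--Anosov with $\delta_1=\cdots=\delta_{k-1}=1$, and therefore $k$--positive. Fix $\chi$ so small that $\rho_\chi$ is $k$--positive, and such that $e^{\chi(a_1)}$ is not an eigenvalue of $\tau(a_1)$.

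\emph{Step 1: $\rho_\chi$ is a limit of representations $\rho^n$ whose restrictions to $\langle a_2,b_2\rangle$ are Zariski dense.} Consider the representations of the free group $F=\langle a_1,b_1\rangle$ of the form $\left(\begin{smallmatrix}\tau&*\\0&e^\chi\end{smallmatrix}\right)$. They form a vector space of cocycles of dimension $2(d-1)$. Those that agree with $\rho_\chi$ on $[a_1,b_1]$ form a subspace of dimension at least $d-1$. The coboundaries in this subspace correspond to vectors fixed by $\tau([a_1,b_1])$, so they have dimension at most one.

We can therefore modify $\rho_\chi$ on $a_1$ and $b_1$, by an arbitrarily small amount, to a representation of $\G$ whose restriction to $F$ is a non-split extension. Since $\tau|_F$ is absolutely irreducible of dimension greater than one, only scalars commute with this restriction. Hence the commutator map of $\PGL(E)$ is a submersion at the image of $(a_1,b_1)$ \cite{Gol}. A generic pair in $\PGL(E)$ generates a Zariski dense subgroup (see for instance \cite{BGGT}). We perturb the image of $(a_2,b_2)$ to such a pair, and restore the relation by slightly moving the image of $(a_1,b_1)$.

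\emph{Step 2: bending.} Let $Q$ be the projection onto the one-dimensional summand of $\rho_\chi$. It is the spectral projection for a simple eigenvalue of $\rho_\chi(a_1)$. So for large $n$ there are projections $Q_n\to Q$ that commute with $\rho^n(a_1)$. Define $\rho^n_t$ by $\rho^n_t(b_1)=\rho^n(b_1)e^{tQ_n}$, leaving the other generators unchanged. These are representations of $\G$, and all of them are Zariski dense.

Choose $T$ so that $e^{\chi(b_1)+T}$ is the spectral radius of $\tau(b_1)$. As $n\to\infty$, the representations $\rho^n_T$ converge to a representation for which the image of $b_1$ is not $1$--proximal. By Theorem \ref{thm.B}(1), only finitely many $\rho^n_T$ are $1$--positively ratioed. On the other hand, $\rho^n_0=\rho^n$ is $k$--positive for large $n$. So for large $n$ the path $t\mapsto\rho^n_t$ from $0$ to $T$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}(3)]
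A $k$--positive representation satisfies $H_1$ and $H_{d-1}$, so it is $1$--positively ratioed. Hence the path of Proposition \ref{p.path} leaves the open set of $k$--positive representations. The first point of the path outside this set is a Zariski dense limit of $k$--positive representations. By Corollary \ref{cor.kAnosov} it is not $k$--Anosov.
\end{proof}

\subsection{Positively ratioed representations}

\begin{cor}\label{cor.notopen}
If $d\ge5$, being $1$--positively ratioed is not an open condition among Zariski dense representations $\G\to\PGL(E)$.
\end{cor}

\begin{proof}
Take the path of Proposition \ref{p.path} with $k=2$. The parameters for which it is $1$--positively ratioed form a non-empty proper subset of an interval. This subset is closed by Theorem \ref{thm.B}(1), so it is not open.
\end{proof}

\subsection{The boundary of the $k$--positive locus}
By Theorem \ref{thm.A}(1) and Corollary \ref{cor.D}, a limit of $k$--positive representations is $(k-1)$--positive and $(k-1)$--positively ratioed. We do not know if these conditions describe the closure.

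\begin{question}
Is every Zariski dense representation that is $(k-1)$--positive and $(k-1)$--positively ratioed a limit of $k$--positive representations?
\end{question}

\end{document}
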